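\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\del}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\su}{\subseteq}

\begin{document}

\title{Characterizing the classes of binary matroids\\ with a Seymour decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seymour proved that regular matroids are built from graphic matroids, cographic matroids and one exceptional matroid by direct sums, 2-sums and 3-sums. We determine all minor-closed classes of binary matroids that have such a decomposition when the exceptional pieces are only required to have bounded branch-width. There is exactly one obstruction, a sequence $A_n$ of single-element extensions of planar graphic matroids: every internally 4-connected binary matroid of sufficiently large branch-width is graphic, is cographic, or has an $A_n$-minor. We also find the obstructions to decompositions using only graphic, or only cographic, pieces of large branch-width. It follows that an internally 4-connected binary matroid with no $M(K_5)$-minor is cographic or has bounded branch-width. It also follows that one can decide, given a binary matroid $N$, whether there are only finitely many internally 4-connected non-regular binary matroids with no $N$-minor.
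\end{abstract}

\section{Introduction}

Excluding a minor can force a very precise structure. By Wagner's theorem, the graphs with no $K_5$-minor are clique-sums of planar graphs and one further graph. By Seymour's theorem \cite{seymour80}, the binary matroids with no $F_7$- or $F_7^*$-minor are built from graphic matroids, cographic matroids and $R_{10}$ by direct sums, 2-sums and 3-sums. Call a matroid {\it $N$-free} if none of its minors is isomorphic to $N$. A 3-connected matroid is {\it internally 4-connected} if each of its 3-separations has a side with three elements. Every other binary matroid is a direct sum, 2-sum or 3-sum of matroids isomorphic to proper minors of it \cite{seymour80}. So the main task in describing a minor-closed class of binary matroids is to find its internally 4-connected members.

This has been done for several small excluded minors, one at a time and often with a computer. Some examples follow.

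\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$N$ & Internally 4-connected non-regular $N$-free matroids & Source\\
\hline
$F_7$ & $F_7^*$ & \cite{seymour80}\\
$M(W_4)$ & $F_7$ and $F_7^*$ & \cite{oxley87}\\
Prism & finitely many & \cite{kl,mr}\\
$M(K_{3,3})$ & two families of M\"obius matroids and finitely many others & \cite{mrw}\\
$P_9$ & sixteen matroids & \cite{dw}\\
\hline
\end{tabular}
\end{center}

Our starting point is the last row, which is due to Ding and Wu.

\begin{theorem}[\cite{dw}]\label{dingwu}
An internally 4-connected $P_9$-free binary matroid is graphic, is cographic, or has at most sixteen elements.
\end{theorem}

Ding and Wu point out that the corresponding problems for $AG(3,2)$ and the binary spike $Z_4$ are open. As far as we know, so is the problem for $M(K_5)$, a class studied by Kung \cite{kung}. These results and problems raise a general question. For which $N$ do the $N$-free binary matroids decompose in the way that regular matroids do?

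The M\"obius matroids show that we should allow infinitely many exceptional pieces, provided that they are thin. We say that a class of binary matroids has a {\it Seymour decomposition} if, for some $k$, each member can be constructed by direct sums, 2-sums and 3-sums from graphic matroids, cographic matroids and binary matroids of branch-width at most $k$. In this paper we answer the question for every $N$, and indeed for every minor-closed class.

The answer involves three families of matroids. Take the $n\times n$ grid and add the diagonal from $(i,j)$ to $(i+1,j+1)$ in each square. Surround it by a 4-cycle $t_1t_2t_3t_4$. Join $t_1,t_2,t_3,t_4$ to all vertices of the first row, last column, last row and first column, respectively. We call this plane graph $\Sigma_n$, and $t_1,\dots,t_4$ its {\it terminals}. Regard its vertices as independent vectors over $GF(2)$ and each edge as the sum of its ends. Put $\tau=t_1+t_2+t_3+t_4$. We define three extensions of $M(\Sigma_n)$:
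\[
A_n=M(\Sigma_n)+\{t_1+t_3,\ \tau\},\qquad B_n=M(\Sigma_n)+\{\tau\},\qquad C_n=M(\Sigma_n)+\{t_1+t_3,\ t_2+t_4\}.
\]
Thus $C_n$ is the cycle matroid of a grid with one crossing. The matroid $B_n$ is cographic: its dual arises from the planar dual of $\Sigma_n$ by splitting the vertex of the outer face in the non-planar way. Each family is increasing in the minor order and has unbounded branch-width. We have $B_1\cong M^*(K_{3,3})$ and $C_1\cong M(K_5)$, and $A_1$ has an $F_7$-minor. For $n\ge2$ the graph $\Sigma_n$ is 4-connected, so its simple extensions $A_n$, $B_n$ and $C_n$ are internally 4-connected. Our main result is the following.

\begin{theorem}\label{main}
For every $n$ there is an integer $k$ such that the following hold for every internally 4-connected binary matroid $M$ of branch-width at least $k$.
\begin{enumerate}
\item[(i)] If $M$ is not graphic, then $M$ has a $B_n$-minor.
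\item[(ii)] If $M$ is not cographic, then $M$ has a $C_n$-minor.
\item[(iii)] If $M$ is neither graphic nor cographic, then $M$ has an $A_n$-minor.
\end{enumerate}
\end{theorem}

The characterization in the title is an immediate consequence.

\begin{theorem}\label{decomp}
A minor-closed class $\mathcal M$ of binary matroids has a Seymour decomposition if and only if it omits some $A_n$. It has one that needs only graphic pieces and pieces of bounded branch-width if and only if it omits some $B_n$. The same holds for cographic pieces and $C_n$.
\end{theorem}

\begin{proof}
Each member of $\mathcal M$ is constructed from internally 4-connected members, so Theorem \ref{main} gives sufficiency. Conversely, for $n\ge2$ none of $A_n$, $B_n$, $C_n$ is a proper direct sum, 2-sum or 3-sum. Their branch-width is unbounded, and they are non-regular, non-graphic and non-cographic, respectively.
\end{proof}

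In the applications, and once in the proof, we use a standard fact about grids.

\begin{enumerate}
\item[$(*)$] Let $G$ be a graph drawn in a disc with four specified vertices on the boundary. Then $G$ is a minor of every sufficiently large square grid, with the four corners contracted to the specified vertices in their cyclic order.
\end{enumerate}

Robertson and Seymour \cite{rs} proved that the graphs excluding a fixed graph with one crossing are clique-sums of planar graphs and graphs of bounded tree-width. Here is the analogue for binary matroids.

\begin{corollary}\label{crossing}
Let $H$ be a graph that can be drawn in the plane with at most one crossing, such as $K_5$. Then the internally 4-connected $M(H)$-free binary matroids that are not cographic have bounded branch-width.
\end{corollary}

\begin{proof}
By $(*)$, the matroid $M(H)$ is a minor of some $C_n$. Apply Theorem \ref{main}(ii).
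\end{proof}

The next corollary explains why the cases left open in \cite{dw} differ from the solved ones. Any solution of them must include non-regular pieces of unbounded branch-width.

\begin{corollary}\label{small}
Let $N$ be a 3-connected binary matroid with at most nine elements. The $N$-free binary matroids have a Seymour decomposition if and only if $N$ is not $AG(3,2)$, $Z_4$ or $Z_4^*$.
\end{corollary}

\begin{proof}
Let $e$ be the element $t_1+t_3$ of $A_n$. Then $A_n\del e=B_n$ is cographic and $A_n/e$ is graphic. Every single-element deletion of $AG(3,2)$ is non-regular, so $AG(3,2)$ is not a minor of $A_n$. Hence neither is $Z_4$ or $Z_4^*$.

By the list in \cite{dw}, every other $N$ is, up to duality, planar graphic, $M^*(K_{3,3})$, or a minor of $P_9$. Each of these is a minor of some $A_n$; for $P_9$ use Theorem \ref{dingwu}. Finally, Theorem \ref{main}(iii) applied to $A_m^*$, for large $m$, shows that $A_n^*$ is a minor of $A_m$.
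\end{proof}

We can also recognize exactly when a finite list, as in Theorem \ref{dingwu}, exists.

\begin{corollary}\label{decide}
There is an algorithm which, given a binary matroid $N$, decides whether there are only finitely many internally 4-connected non-regular $N$-free binary matroids, and lists them if so.
\end{corollary}

\begin{proof}
Suppose that $N$ is a minor of $A_n$. Carry out the deletions, and as many of the contractions as possible, on the edges of $\Sigma_n$, while keeping the 4-cycle $t_1t_2t_3t_4$. At most three further edges are needed to identify terminals. So $N$ is a minor of $M(G)+\{t_1+t_3,\tau\}$ for a plane graph $G$ with outer cycle $t_1t_2t_3t_4$ and at most $|E(N)|+7$ edges. By $(*)$, every such matroid is a minor of some $A_n$. We can therefore decide whether $N$ is a minor of some $A_n$.

If it is not, the class in question is infinite. If it is, Theorem \ref{main} bounds the branch-width of the class, and its proof makes the bound computable. The class is definable in monadic second-order logic. By Hlin\v en\'y's theorem \cite{hlineny}, its parse trees of the given width are the trees accepted by a computable finite tree automaton. The pumping lemma decides whether their number of elements is bounded, and gives a bound when it is.
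\end{proof}

Our bounds on branch-width are very large. In particular, we do not obtain an explicit list of the exceptional $M(K_5)$-free matroids, and we do not characterize the $AG(3,2)$-free matroids.

When $N$ is planar graphic, the $N$-free binary matroids have bounded branch-width by the grid theorem of Geelen, Gerards and Whittle \cite{ggw07}. Those authors have also announced a structure theorem for all proper minor-closed classes (see \cite{ggw15}). It describes the pieces up to perturbations of bounded rank, and we do not use it. Our main tools are the grid theorem and Seymour's theorem on triples in circuits \cite{seymour86}. The idea of using the latter as a matroid version of the two-paths theorem is not new; see \cite{ggw26}. No computation is needed.

In Section 2 we study what a binary matroid can attach to a given set of vertices. The key result there is Lemma \ref{flag}, which merges a non-graphic attachment and a non-cographic attachment into one non-regular attachment. In Section 3 we show that both can be moved away from a large planar piece of the matroid, and we prove Theorem \ref{main}.

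Undefined terms can be found in \cite{oxley}. We identify the elements of a binary matroid with the vectors of a representation, allowing repetitions. We write $\sum Z$ for the sum and $\spn Z$ for the span of a set $Z$. A {\it cycle} is a set with sum zero, and a {\it cocycle} is a cycle of the dual. The connectivity function of a matroid on $E$ is
\[
\lambda(X)=\dim(\spn X\cap\spn{E-X}).
\]
Thus a binary matroid is internally 4-connected when every partition with $\lambda=j\le2$ has a side with fewer than $2^j$ elements. For a subspace $W$, a {\it $W$-circuit} is a minimal nonempty set whose sum lies in $W$. For a set $R$ of independent vectors, $[R]$ denotes the space of sums of even subsets of $R$. We identify each member of $[R]$ with the corresponding subset. For example, the edges of a connected graph with vertex set $R$ span $[R]$.

\section{Characterizing attachments to a set of vertices}

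We need the following theorem of Seymour \cite{seymour86}.

\begin{theorem}\label{triples}
If three elements of an internally 4-connected binary matroid lie in no common circuit and do not form a cocircuit, then the matroid is graphic.
\end{theorem}

Our first goal is a version without a connectivity assumption.

\begin{lemma}\label{threesums}
Let $W$ be a 2-dimensional subspace of $\spn Z$, and suppose that $Z$ is connected modulo $W$. Then each nonzero vector of $W$ is the sum of a $W$-circuit in $Z$.
\end{lemma}

\begin{proof}
Fix a basis of $Z$ modulo $W$, and label every other element by the sum of its fundamental $W$-circuit. The labels span $W$. In the fundamental graph, which is connected, take a shortest path between two elements with distinct nonzero labels. Its internal non-basis elements have label zero. Let $P$ be the symmetric difference of the fundamental circuits along the path. Then $P$ contains no basis element of the path. The symmetric difference of any nonempty proper subfamily of these circuits does contain one. So $P$ is a $W$-circuit, and its sum is the third nonzero vector of $W$.
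\end{proof}

Let $R$ be a set of independent vectors. An $[R]$-circuit is {\it bad} if its sum, as a subset of $R$, has at least four elements. If $R$ is a set of vertices of a graph, then every $[R]$-circuit is a path or a cycle, and so none is bad.

\begin{lemma}\label{tame}
Let $N$ be a binary matroid with no bad $[R]$-circuit, where $|R|\ge5$, and let $K$ be a non-graphic minor of $N$. Then some $X\su E(N)$ satisfies
\[
|X\cap E(K)|\ge4,\qquad \lambda_N(X)\le2,\qquad \dim(\spn X\cap[R])\le2 .
\]
\end{lemma}

\begin{proof}
Adding the edges of the complete graph on $R$ creates no bad circuit. So we may assume that they belong to $E=E(N)$.

\medskip\noindent{\bf Claim.} There are an independent set $V$, with $[R]\su[V]\su\spn E$, and a partition of $E$ with the following properties. The spans of the parts are independent modulo $[V]$, and for each part $X$ there is a 3-element set $V_X\su V$ with $\spn X\cap[V]\su[V_X]$.

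\medskip
We use induction on $|E|$. First let $N$ be internally 4-connected. Take three edges of the complete graph at one vertex. They do not form a cocircuit, as $|R|\ge5$. Suppose that a circuit contains them, and partition it into $[R]$-circuits. The three edges are among the members of this partition. The sums of the members are edges on $R$, and by minimality these edges form a cycle of a graph. This is impossible, since three of them share an end. By Theorem \ref{triples}, $N$ is the cycle matroid of a connected graph. Take $V$ to be its vertex set and the parts to be singletons.

Otherwise choose $X$ with $\lambda(X)=j\le2$ and $|X|,|E-X|\ge2^j$, where $j$ is as small as possible. Since a graph or its complement is connected, we may assume that $E-X$ spans $[R]$. Put $W=\spn X\cap\spn{E-X}$.

Each nonzero vector of $W$ is the sum of a $W$-circuit in $X$. This is clear if $j\le1$. If $j=2$, then $N$ is 3-connected. So a component of $X$ modulo $W$ that does not span $W$ is a single element of $W$. There are at most three of these, and Lemma \ref{threesums} applies to another component.

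Let $N'$ arise from $N$ by replacing $X$ with the $2^j-1$ nonzero vectors of $W$. It is smaller than $N$ and still contains every edge on $R$. Suppose that it has a bad circuit. If the circuit uses two of the new elements, replace them by the third. If it uses one, replace that element by a $W$-circuit in $X$ with the same sum. This produces a bad circuit of $N$, a contradiction. So the claim holds for $N'$.

If the span of some part contains $W$, add $X$ to that part. Otherwise $j=2$ and the three new elements lie in different parts. Each of them then lies in $[V]$, so they form a triangle on three vertices of $V$, and we make $X$ a new part. In both cases, deleting the new elements gives the required partition. This proves the claim.

\medskip
Every part $X$ satisfies the last two conditions of the lemma. Suppose that each part contains at most three elements of $K=N/I\del D$. In each part $X$, delete $D\cap X$ and contract a maximal subset of $I\cap X$ that is independent modulo $[V]$. The rest of $I\cap X$ now consists of loops and edges on $V_X$. The set $E(K)\cap X$, together with the triangle on $V_X$, forms a binary matroid with at most six elements, which is graphic. Gluing these graphs along their triangles to the complete graph on $V$ shows that $K$ is graphic, a contradiction.
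\end{proof}

In the next lemma, $W$ will later be $[\{t_1,t_2,t_3,t_4\}]$, and $L$ will be $\spn{t_1+t_3,\,t_2+t_4}$.

\begin{lemma}\label{flag}
Let $W$ be a 3-dimensional subspace of a binary space, $L$ a 2-dimensional subspace of $W$, and $\tau$ a nonzero vector of $L$. Suppose that a finite family $X$ of vectors has subsets $Z_1$ and $Z_2$ with
\[
\spn{Z_1}\cap W=\spn\tau\qquad\text{and}\qquad\spn{Z_2}\cap W=L.
\]
Then it has such subsets with $Z_1\su Z_2$.
\end{lemma}

\begin{proof}
Take a counterexample with $|X|$ minimum, and any minimal choices of $Z_1$ and $Z_2$. Then $Z_1$ is a $W$-circuit with sum $\tau$, the set $Z_2$ is independent, and $X=Z_1\cup Z_2$. Suppose that $e\in Z_1\cap Z_2$. If $e\in W$, then $Z_1=\{e\}\su Z_2$. If not, we can contract $e$, find nested sets in the smaller family, and add $e$ to both. So $Z_1=X-Z_2$. As this holds for every choice of $Z_1$,
\begin{equation}\label{unique}
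\text{$Z_1$ is the only $W$-circuit in $X$ with sum $\tau$.}
\end{equation}

Call a $(W+\spn{Z_1})$-circuit in $Z_2$ an {\it ear}. For an ear $P$ there is a set $S\su Z_1$, unique up to complementation, with $\sum P+\sum S\in W$. The two resulting sums form a coset of $\spn\tau$, the {\it type} of $P$.

If the type is $\spn\tau$, choose $S$ so that the sum is $\tau$. Then $S\ne Z_1$, because $P$ is independent. So $P\cup S$ is a $W$-circuit, contrary to (\ref{unique}). If the type is $L-\spn\tau$, then $Z_1$ and $Z_1\cup P$ are nested sets as required. Hence every ear has type $g+\spn\tau$ or $h+\spn\tau$, the two cosets outside $L$. Note that $g,h,\tau$ is a basis of $W$ and $L=\spn{g+h,\tau}$.

If two circuits of a binary matroid meet, then some three circuits have empty symmetric difference. No three of the two remaining types sum to zero. So the ears are pairwise disjoint.

Let $P_1,\dots,P_k$ be the ears of the first type, and choose $S_i\su Z_1$ with $\sum P_i+\sum S_i=g$. Suppose that neither of $S_i$ and $S_j$ contains the other. The set
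\[
P_i\cup P_j\cup\bigl(Z_1-(S_i\triangle S_j)\bigr)
\]
has sum $\tau$. There are six other nonempty subsets of $Z_1\cup P_i\cup P_j$ with sum in $W$, and each of them meets $S_i\triangle S_j$. So the displayed set is a $W$-circuit, contrary to (\ref{unique}). We may therefore assume that $S_1\su\dots\su S_k$. In the same way, the ears $P'_1,\dots,P'_l$ of the second type give sets $S'_1\su\dots\su S'_l$ with $\sum P'_j+\sum S'_j=h$.

Form a graph $J$ with vertices $u_0,\dots,u_k,v_0,\dots,v_l$. For each $z\in Z_1$ it has an edge $u_iv_j$, where $z$ lies outside exactly $i$ of $S_1,\dots,S_k$ and outside exactly $j$ of $S'_1,\dots,S'_l$. Consider a function $x\colon V(J)\to GF(2)$ with $x(u_k)=0$. Select the ears $P_i$ with $x(u_{i-1})\ne x(u_i)$ and the ears $P'_j$ with $x(v_{j-1})\ne x(v_j)$. Each set of ears is selected by two such functions, one for each value of $x(v_l)$.

An element of $Z_1$ with edge $u_iv_j$ lies in $x(u_i)+x(v_j)+x(v_l)$ of the sets belonging to the selected ears, modulo 2. A union of ears has its sum in $W$ exactly when this parity is the same for all elements of $Z_1$. Equivalently, it is selected by a function $x$ that is constant on each component of $J$. The sum is then
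\[
x(u_0)\,g+\bigl(x(v_0)+x(v_l)\bigr)h+x(v_l)\,\tau .
\]
Every subset of $Z_2$ with sum in $W$ is a union of ears, so these sums are exactly the vectors of $L$. Thus the triples $(x(u_0),x(v_0),x(v_l))$ that occur are exactly $000$, $110$, $101$ and $011$. It follows that $u_0$, $v_0$, $v_l$ and $u_k$ lie in four different components of $J$. But then all eight triples occur, a contradiction.
\end{proof}

\section{Characterizing internally 4-connected binary matroids of large branch-width}

In this section we prove Theorem \ref{main}. We begin with the grid theorem \cite{ggw07}.

\begin{theorem}\label{grid}
For every planar graph $G$ there is an integer $k$ such that every binary matroid of branch-width at least $k$ has an $M(G)$-minor.
\end{theorem}

We also use Whitney's 2-isomorphism theorem, and Tutte's theorem that a non-graphic binary matroid has a non-graphic minor with at most ten elements (see \cite{oxley}).

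A {\it host} is a 4-connected plane triangulation $\Gamma$ with a family of vertex-disjoint induced subgraphs called {\it sites}. Each site is a copy of some $\Sigma_m$, with $m\ge4$, that fills the disc bounded by its terminal 4-cycle. To obtain a host with any number of sites of any size, start with $\Sigma_q+t_1t_3$ for large $q$. Remove the diagonals from some disjoint squares, and paste a site into each. The result has no separating triangle, so it is 4-connected. For the same reason, changing the size of one site of a host gives a host.

The {\it inner vertices} of a site are its non-terminal vertices, and its {\it inner faces} are the faces in its disc. In the planar dual $\Gamma^*$ these two notions are interchanged. Let $\Lambda$ be $\Gamma$ or $\Gamma^*$. Then $M(\Lambda)$ is internally 4-connected. Each vertex and each face of $\Lambda$ is incident with edges of at most one site. All edges incident with an inner vertex or an inner face belong to its site.

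Suppose that $M$ is binary and $M(\Lambda)=M/I\del D$, where $I$ is independent and $D$ is coindependent. We call the elements of $I\cup D$ {\it extra}. For $F\su I\cup D$, put
\[
M_F=M/(I-F)\del(D-F).
\]
For $e\in D$, let $T_e$ be the even set of vertices of $\Lambda$ that represents $e$ in $M/I$. For $e\in I$, let $T_e$ be the even set of faces that represents $e$ in $M^*/D$. We need three more terms.

\begin{itemize}
\item An extra element $e$ {\it touches} a site if $T_e$ contains one of its inner vertices or inner faces.
\item A site is {\it flat} in $M$ if the star of each inner vertex is a cocycle of $M$ and the boundary of each inner face is a cycle of $M$.
\item A minor $K$ of $M$ is {\it exposed} if no set $X$ with $\lambda_M(X)\le2$ and $|X\cap E(\Lambda)|\le3$ contains four elements of $K$.
\end{itemize}

All three are invariant under duality. A site touched by no element of $F$ is flat in $M_F$. If $M$ is internally 4-connected, then every minor of $M$ is exposed. An exposed minor of $M_F$ is also exposed in $M_{F'}$ whenever $F\su F'$.

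\begin{lemma}\label{flat}
Let $N$ be a binary matroid with $M(\Gamma)$ as a minor, and suppose that a site $\Sigma_n$ is flat in $N$.
\begin{enumerate}
\item[(i)] If $N$ has an exposed non-graphic minor, then it has a $B_n$-minor.
\item[(ii)] If $N$ has an exposed non-cographic minor, then it has a $C_n$- or $A_n$-minor.
\item[(iii)] If $N$ has both, then it has an $A_n$-minor.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_0$ and $R$ be the edge set and vertex set of the site, and let $X=E(N)-E_0$. The inner faces are cycles of $N$, and every cycle of $N$ within $E(\Gamma)$ is a cycle of $M(\Gamma)$. So $N|E_0=M(\Sigma_n)$, and we may write $\spn{E_0}=[R]$. Put $W=[\{t_1,t_2,t_3,t_4\}]$ and $L=\spn{t_1+t_3,\,t_2+t_4}$. The star of each inner vertex is a cocycle disjoint from $X$, so
\begin{equation}\label{guts}
\spn X\cap[R]\su W.
\end{equation}

Suppose that $N$ has an exposed non-graphic minor $K$ but no bad $[R]$-circuit. Lemma \ref{tame} gives a set $X'$ with $\lambda_N(X')\le2$ that contains four elements of $K$ and at most three elements of $E_0$. As $M(\Gamma)$ is internally 4-connected, $X'$ contains at most three edges of $\Gamma$. This contradicts the exposure of $K$. So there is a bad circuit $Z_1$. It avoids $E_0$, and by (\ref{guts}) its sum is $\tau$. Thus
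\[
Z_1\su X\qquad\text{and}\qquad\spn{Z_1}\cap W=\spn\tau .
\]

Now suppose that $N$ has an exposed non-cographic minor. We apply the same argument to $N^*$ and the subgraph of $\Gamma^*$ with edge set $E_0$. The vertices of this subgraph are the inner faces of the site and four pendant vertices, one for each edge $t_it_{i+1}$. Its cycle space is spanned by the stars of the inner vertices of the site. We obtain an $\spn{E_0}$-circuit $Z^*\su X$ of $N^*$ whose sum is the set of four pendant vertices. So $N$ has a cocycle that meets $X$ in $Z^*$ and contains all four edges $t_it_{i+1}$. Let $\xi$ be the linear functional with this support. Its kernel on $W$ is $L$.

Put $Z_2=X-Z^*$, so that $\spn{Z_2}\cap W\su L$. Let $\eta$ be any functional vanishing on $Z_2$. By the minimality of $Z^*$, the support of $\eta$ meets $X$ in $\emptyset$ or in $Z^*$. So $\eta$ or $\eta+\xi$ has its support in $E_0$. That support is a sum of stars of inner vertices, and hence the functional vanishes on $W$. In either case $\eta$ vanishes on $L$. Therefore
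\[
Z_2\su X\qquad\text{and}\qquad\spn{Z_2}\cap W=L .
\]

Contracting a basis of $Z_i$ modulo $W$ leaves the site intact, by (\ref{guts}). The remaining elements of $Z_i$ then lie in $\spn{Z_i}\cap W$ and span it. For $i=1$ this gives $B_n$. For $i=2$ it gives two of $t_1+t_3$, $t_2+t_4$ and $\tau$. Reflecting $\Sigma_n$ in its main diagonal interchanges the first two of these, so we obtain $C_n$ or $A_n$.

In case (iii), Lemma \ref{flag} lets us take $Z_1\su Z_2$. Choose the basis of $Z_2$ to extend one of $Z_1$. Then $\tau$ is among the resulting elements, and we obtain $A_n$.
\end{proof}

It remains to make a site flat without losing the exposed minors. We first deal with an extra element that touches many sites.

\begin{lemma}\label{spread}
For every $n\ge4$ there is an $m\ge n$ with the following property. If $M(\Gamma)=M/I\del D$, every site is a copy of $\Sigma_m$, and some extra element touches five sites, then $M$ has an $A_n$-minor.
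\end{lemma}

\begin{proof}
Let $e$ be such an element. We may assume that $M=M_{\{e\}}$. Choose $p$ so that $(*)$ applies to $\Sigma_n$ and the $p\times p$ grid. We work in the $m\times m$ grid of one of the five sites.

Suppose that $e\in D$. Color $(i,j)$ by the parity of $|T_e\cap([1,i]\times[1,j])|$. For large $m$, the bipartite Ramsey theorem gives $i_0<\dots<i_p$ and $j_0<\dots<j_p$ such that all pairs $(i_a,j_b)$ have the same color. Each block $(i_{a-1},i_a]\times(j_{b-1},j_b]$ then meets $T_e$ in an even number of vertices. Contracting the blocks gives a $p\times p$ grid none of whose vertices is in the image of $T_e$.

Suppose that $e\in I$. Call a cycle of $M(\Gamma)$ even if it is a cycle of $M$, and odd otherwise. This parity is additive. Color $(i,j)$ by the parity of the boundary of $[1,i]\times[1,j]$, and choose indices as before. The chosen rows and columns contain a subdivided $p\times p$ grid all of whose cycles are even.

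In either case, join the corners of this grid to the four terminals by disjoint paths, and contract these paths. Reduce the grid to $\Sigma_n$ by $(*)$. Contract the other vertices of the site into the terminals along a forest, and delete its unused edges. This gives a host $\Gamma'$ and a minor $N$ of $M$, with ground set $E(\Gamma')\cup\{e\}$, in which the new site $\Sigma_n$ is flat. The element $e$ still touches four other sites.

One of $N$ and $N^*$, say $N'$, extends $M(\Lambda')$ by the vector $T_e$, where $\Lambda'$ is $\Gamma'$ or its dual. Since $T_e$ contains inner vertices of four sites, it is spanned neither by three edges nor by the edges of one face. By Whitney's theorem, a graphic extension of $M(\Lambda')$ adds an edge, and a cographic extension splits a vertex of the dual graph. Hence $N'$ is neither graphic nor cographic.

Finally, suppose that $(X,Y)$ is a partition of $E(N')$ with $e\in X$, $\lambda(X)=j\le2$ and $|X|,|Y|\ge2^j$. As $M(\Lambda')$ is internally 4-connected, $|X-e|\le3$. So $e\notin\spn{X-e}$, and $X-e$ has connectivity $j-1$ in $M(\Lambda')$. This forces $j\ge1$ and $|X|\le2^{j-1}$, a contradiction. Thus $N$ is internally 4-connected, and Lemma \ref{flat}(iii) applies.
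\end{proof}

In the next two lemmas, $\Lambda$ is $\Gamma$ or $\Gamma^*$, and $M$ is an internally 4-connected non-graphic binary matroid with $M(\Lambda)=M/I\del D$. We assume that each extra element touches at most four sites.

\begin{lemma}\label{local}
There is a set $F\su I\cup D$ whose elements touch at most eight sites in total, such that $M_F$ is not graphic.
\end{lemma}

\begin{proof}
Represent $H=M\del D$ by the incidence matrix of $\Lambda$, extended by zeros on $I$, together with one row for each $e\in I$. This row has support $\{e\}\cup S_e$, where $S_e\su E(\Lambda)$ is determined up to adding edge cuts. The faces in $T_e$ are those with an odd number of edges in $S_e$.

We may assume that $M_F$ is graphic whenever $|F|\le2$. By Whitney's theorem, each $M_{\{e\}}$ with $e\in I$ arises by splitting a vertex $v_e$. So we can take $S_e$ inside the star $\delta(v_e)$.

Suppose that $v_e=v_f=v$ and that $S_e$ and $S_f$ cut $\delta(v)$ into four nonempty parts. Since $\Lambda$ is 3-connected, every edge cut in $\delta(v)\cup\delta(w)$ is a sum of these two stars. Hence $S_e$ and $\delta(v)-S_e$ are the only subsets of stars equivalent to $S_e$, and likewise for $f$. A graph representing $M_{\{e,f\}}$ would therefore replace $v$ by a tree whose two edges give crossing partitions of $\delta(v)$, which is impossible. So the partitions at each vertex are displayed by a tree. Thus $H=M(G)$, where $G$ arises from $\Lambda$ by replacing each vertex with a tree.

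Apart from its coloops, $G$ is a subdivision of a 3-connected graph. Let $R$ be the set of branch vertices, and call the edge sets of the subdivided edges {\it branches}. The $[R]$-circuits within $E(H)$ are exactly the branches.

There is a bad $[R]$-circuit in $M$. Otherwise Lemma \ref{tame}, with $K=M$, gives a set $X$ with $|X|\ge4$ and $\lambda(X)\le2$. Then $|E(M)-X|\le3$. So $X$ contains all but three branches, contrary to $\dim(\spn X\cap[R])\le2$.

Choose a bad circuit $Z$ with $|Z\cap D|$ minimum; this number is positive. Let $B$ consist of four vertices of $\sum Z$, and let $\bar B$ be the image of $B$ in $V(\Lambda)$. Call a branch {\it remote} if it has no end in $B$. Let $I'$ be the set of elements of $I$ on remote branches, and put
\[
F=(Z\cap D)\cup(I-I').
\]
An element $e\in I-I'$ is a coloop of $H$, in which case $T_e=\emptyset$, or lies on a branch with an end in $B$. In the latter case all faces in $T_e$ are incident with a vertex of $\bar B$. So $I-I'$ touches at most four sites.

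Let $R'$ be the image of $R$ in $G/I'$. No vertex of $B$ is identified with another vertex of $R$. Apart from coloops, $G/I'$ is again a subdivision of a 3-connected graph, with branch vertices $R'$. If $M_F$ were graphic, Whitney's theorem would identify $R'$ with a set of vertices of its graph, and there would be no bad $[R']$-circuit. It therefore suffices to show that $Z$ contains a bad $[R']$-circuit of $M/I'$, and that $Z\cap D$ touches at most four sites.

\medskip\noindent{\bf Case 1:} $Z\cap D=\{f\}$.

The element $f$ touches at most four sites. In $M/I'$, the sum of $Z-I'$ is a subset of $R'$ containing $B$. Remove from $Z-I'$ every branch of $G/I'$ that it contains. These come from remote branches, so the sum still contains $B$. What remains is an $[R']$-circuit, since every such circuit avoiding $f$ is a branch. It is bad.

\medskip\noindent{\bf Case 2:} $|Z\cap D|\ge2$.

Call a $([R]+\spn Z)$-circuit in $E(H)-Z$ an {\it ear}. An ear $P$ determines a partition $\{Z_1,Z_2\}$ of $Z$, possibly with an empty part, such that $a_i=\sum P+\sum Z_i$ lies in $[R]$ for $i=1,2$. We have $a_1+a_2=\sum Z$, and $P\cup Z_i$ is an $[R]$-circuit unless $Z_i=Z$.

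For $f\in Z\cap D$, choose $J_f\su E(H)$ with $\sum J_f=f$. Then $J_f-Z$ is a disjoint union of ears. The symmetric difference of their sets $Z_1$ is $(J_f\cap Z)\cup\{f\}$ or its complement in $Z$. So one of these ears has elements of $D$ in both $Z_1$ and $Z_2$. For that ear, the choice of $Z$ gives $|a_1|,|a_2|\le2$. Hence $\sum Z=B$. The same argument shows that every bad circuit with $|Z\cap D|$ elements in $D$ has a sum of size four.

Call an ear {\it outer} if $a_1-B\ne\emptyset$. The set $a_1-B=a_2-B$ is defined for any disjoint union of ears, and is additive under symmetric difference. For an outer ear $P$ we have $|a_1|+|a_2|\ge6$, say $|a_1|\ge4$. By the choice of $Z$, the set $Z_2$ avoids $D$. So $P\cup Z_2$ is a branch $Q$, and $P=Q-Z$. In particular, distinct outer ears are disjoint.

In fact, no other ear $P'$ meets an outer ear $P$. Such a $P'$ would not be outer, so $P\triangle P'$ would contain an outer ear other than $P$. That ear would be disjoint from $P$, and hence properly contained in $P'$.

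Let $Q$ be a remote branch. Then $Q-Z$ is a disjoint union of ears, at least one of which is outer. So $Q-Z$ is itself an outer ear. If $Q$ met $Z$, then $Q\triangle Z$ would be a bad circuit with the same elements of $D$ and a sum of size six. We conclude that
\begin{equation}\label{remote}
\text{every remote branch is disjoint from $Z$, is an ear, and meets no other ear.}
\end{equation}
By (\ref{remote}), a subset of $I'$ with sum in $[R]+\spn Z$ is a union of branches, and so has its sum in $[R]$. Hence $Z$ is a bad $[R']$-circuit of $M/I'$.

Finally, let $f\in Z\cap D$. As $J_f\cup\{f\}$ is a cycle, the sets $a_1-B$ of the ears in $J_f-Z$ sum to zero. Let $x$ be a vertex of $\Lambda$ that is neither in $\bar B$ nor adjacent to it. Every branch with an end in the tree of $x$ is remote. By (\ref{remote}), it is contained in $J_f$ or disjoint from $J_f$. Moreover, each branch vertex of that tree is an end of an even number of branches in $J_f$. So $J_f\cap E(\Lambda)$ has even degree at $x$, which means that $x\notin T_f$. Therefore every site touched by $Z\cap D$ has an edge at a vertex of $\bar B$, and there are at most four such sites.
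\end{proof}

The non-graphic minor just found may be hidden behind a 3-separation of $M_F$. We now expose it.

\begin{lemma}\label{expose}
There is a set $F\su I\cup D$ whose elements touch at most $6308$ sites in total, such that $M_F$ has an exposed non-graphic minor.
\end{lemma}

\begin{proof}
Let $F_0$ be given by Lemma \ref{local}, and let $K$ be a non-graphic minor of $M_{F_0}$ with at most ten elements. It is exposed in $M$. Choose a minimal $F\supseteq F_0$ such that $K$ is exposed in $N=M_F$.

For each $f\in F-F_0$ there is a set that witnesses that $K$ is not exposed in $M_{F-f}$. Adding $f$ to it gives a set $X_f\ni f$ with $\lambda_N(X_f)\le3$ and $|X_f\cap E(\Lambda)|\le3$. It contains a 4-element set $Y_f\su E(K)$. Classify the elements $f$ by $Y_f$ and by whether $f$ is in $I$ or in $D$. There are at most $2\binom{10}4=420$ classes. Since $8+15\cdot420=6308$, it suffices to show that each class touches at most $15$ sites.

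Suppose that $f_1,\dots,f_{16}$ lie in one class and that $f_i$ touches the $i$th of sixteen distinct sites. The $f_i$ need not be distinct. The rest of the argument is invariant under duality, so we may assume that they lie in $D$. Let $Y$ be their common set $Y_f$, and let $X$ be the union of the sets $X_{f_i}$. As $K$ is exposed in $N$, every set between $Y$ and $X_{f_i}$ has connectivity at least three. Applying submodularity to one $X_{f_i}$ at a time gives $\lambda_N(X)\le3$.

The set $X$ contains at most $48$ edges of $\Lambda$, while each site has at least $53$. So each site that has an edge in $X$ contains a triangle of $\Gamma$ meeting both $X$ and its complement. Four vertex-disjoint triangles of this kind would give $\lambda_N(X)\ge4$. We may therefore assume that the first thirteen sites have no edge in $X$.

For $i\le13$, choose an inner vertex $v_i\in T_{f_i}$ of the $i$th site. Consider the $13\times13$ matrix recording whether $v_j\in T_{f_i}$. It has no zero column and at most four ones in each row, so its rank is at least four. No edge of $X\cap E(\Lambda)$ is incident with any $v_j$. Hence, in the minor of $N$ obtained by extending $M(\Lambda)$ by $f_1,\dots,f_{13}$, these elements raise the rank of $X\cap E(\Lambda)$ by at least four. They do not raise the rank of the whole matroid. So $\lambda_N(X)\ge4$, a contradiction.
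\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $n\ge4$. First observe that $A_{n+2}$ has each of $A_n$, $B_n$ and $C_n$ as a minor. Only $C_n$ needs comment. Contracting $t_1+t_3$ turns $\tau$ into the edge $t_2t_4$. Now contract the first and last rows of the grid to two vertices, which serve as the new $t_1$ and $t_3$. They are joined by a path through the old identified vertex. Contracting what remains of the first and last columns into $t_4$ and $t_2$ gives a $C_n$-minor.

Let $m$ be given by Lemma \ref{spread} for $n+2$. Let $\Gamma$ be a host with $2\cdot6308+1$ sites, each a copy of $\Sigma_m$, and let $k$ be given by Theorem \ref{grid} for $\Gamma$. Let $M$ be an internally 4-connected binary matroid of branch-width at least $k$. Then $M(\Gamma)=M/I\del D$, with $I$ independent and $D$ coindependent. If some extra element touches five sites, then $M$ has an $A_{n+2}$-minor by Lemma \ref{spread}, and we are done. So assume that none does.

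If $M$ is not graphic, let $F_1$ be given by Lemma \ref{expose}; otherwise let $F_1=\emptyset$. If $M$ is not cographic, let $F_2$ be given by the same lemma applied to $M^*$ and $\Gamma^*$; otherwise let $F_2=\emptyset$. Put $N=M_{F_1\cup F_2}$. Then $N$ has an exposed non-graphic minor if $M$ is not graphic, and an exposed non-cographic minor if $M$ is not cographic. Some site is touched by no element of $F_1\cup F_2$, and this site is flat in $N$. As $m\ge n+2$, all three statements follow from Lemma \ref{flat}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dw} G. Ding and H. Wu, Characterizing binary matroids with no $P_9$-minor, arXiv:1410.0954.

\bibitem{ggw07} J. Geelen, B. Gerards and G. Whittle, Excluding a planar graph from $GF(q)$-representable matroids, {\it J. Combin. Theory Ser. B} 97 (2007), 971--998.

\bibitem{ggw15} J. Geelen, B. Gerards and G. Whittle, The highly connected matroids in minor-closed classes, arXiv:1312.5012.

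\bibitem{ggw26} J. Geelen, B. Gerards and G. Whittle, Triples in matroid circuits, arXiv:2611.20960.

\bibitem{hlineny} P. Hlin\v en\'y, Branch-width, parse trees, and monadic second-order logic for matroids, {\it J. Combin. Theory Ser. B} 96 (2006), 325--351.

\bibitem{kl} S. R. Kingan and M. Lemos, A decomposition theorem for binary matroids with no prism minor, {\it Graphs Combin.} 30 (2014), 1479--1497.

\bibitem{kung} J. P. S. Kung, Excluding the cycle geometries of the Kuratowski graphs from binary geometries, {\it Proc. London Math. Soc.} 55 (1987), 209--242.

\bibitem{mr} D. Mayhew and G. Royle, The internally 4-connected binary matroids with no $M(K_5\del e)$-minor, {\it SIAM J. Discrete Math.} 26 (2012), 755--767.

\bibitem{mrw} D. Mayhew, G. Royle and G. Whittle, The internally 4-connected binary matroids with no $M(K_{3,3})$-minor, {\it Mem. Amer. Math. Soc.} 208 (2010).

\bibitem{oxley87} J. Oxley, The binary matroids with no 4-wheel minor, {\it Trans. Amer. Math. Soc.} 301 (1987), 63--75.

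\bibitem{oxley} J. Oxley, {\it Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{rs} N. Robertson and P. D. Seymour, Excluding a graph with one crossing, in {\it Graph Structure Theory}, Contemp. Math. 147, Amer. Math. Soc., 1993, 669--675.

\bibitem{seymour80} P. D. Seymour, Decomposition of regular matroids, {\it J. Combin. Theory Ser. B} 28 (1980), 305--359.

\bibitem{seymour86} P. D. Seymour, Triples in matroid circuits, {\it European J. Combin.} 7 (1986), 177--185.

\end{thebibliography}

\end{document}
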